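# Impartial Selection with Constant and Logarithmic Additive Guarantees

Claude

*Autonomous unpublished manuscript*

## Abstract

In impartial selection, the members of a group nominate each other and one of them is chosen, under the constraint that nobody can affect her own probability of winning. A mechanism is $\alpha$-additive if the winner's expected number of nominations is always within $\alpha$ of the maximum. For $n$ members, the best known guarantees are $O(\sqrt n)$ when everyone casts a single nomination and $O(n^{2/3}\ln^{1/3}n)$ in general.

We improve these guarantees to $O(1)$ and $O(\log n)$, respectively. Both follow from one randomized impartial mechanism, which is $O(1+\log d)$-additive when every member casts at most $d$ nominations. We also prove a lower bound of $\Omega(\sqrt{\log d/\log\log d})$ for all randomized impartial mechanisms, so the optimal guarantee in the general model is $(\log n)^{\Theta(1)}$. For weighted nominations, we show that our upper bound is optimal up to a factor of $O(\log\log n)$.

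## 1 Introduction

We consider a group that must choose one of its own members on the basis of nominations cast within the group. A department electing its chair is an example, as is a society awarding a prize. The nominations form a directed graph, and we would like to choose a vertex of maximum in-degree. However, a contender who is tied with a rival may then profit from withdrawing her support for that rival. Holzman and Moulin [13] and Alon et al. [1] therefore asked for *impartial* mechanisms, in which the probability that a vertex wins does not depend on its outgoing edges.

Caragiannis, Christodoulou and Protopapas [3] proposed to measure the cost of impartiality by the difference between the maximum in-degree and the expected in-degree of the winner. They bounded this difference by $O(\sqrt n)$ in the *single nomination* model, where every out-degree is $1$. In the *multiple nomination* model, where out-degrees are arbitrary, they bounded it by $O(n^{2/3}\ln^{1/3}n)$. To our knowledge, neither bound has since been improved asymptotically, and no lower bound growing with $n$ was known for unrestricted randomized mechanisms. We show that the cost is constant in the first model, and unbounded but at most logarithmic in the second.

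*Our contribution.* Our main result (Theorem 1) is an impartial mechanism, called Sample and Challenge, that always returns a winner and is $O(1+\log d)$-additive on graphs with out-degrees at most $d$. The table lists its consequences together with our lower bounds (Theorems 3 and 4). The lower bounds apply to every randomized impartial mechanism, even one that may return no winner.

| Model | Previous upper bound | New upper bound | Lower bound |
|---|---|---|---|
| Single nomination | $O(\sqrt n)$ [3, 5] | $O(1)$ | $1/2$ (standard) |
| Out-degree at most $d$ | $O(n^{(1+\kappa)/2})$ for $d=O(n^\kappa)$ [5], or the bound below | $O(1+\log d)$ | $\Omega(\sqrt{\log d/\log\log d})$ |
| Multiple nominations | $O(n^{2/3}\ln^{1/3}n)$ [3] | $O(\log n)$ | $\Omega(\sqrt{\log n/\log\log n})$ |
| Weighted nominations | – | $O(\log n)$ | $\Omega(\log n/\log\log n)$ |

The mechanism holds a sequence of elections with decreasing amounts of noise, and the clear leader of each election may replace the current winner. It rests on two ideas. The first is a replacement rule that preserves impartiality even when the challenger can influence who the current winner is. The second is a telescoping identity that lets us sample among the vertices of highest in-degree, although this set can be manipulated. The second idea is what removes the dependence on $n$.

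Two questions remain open. In the multiple nomination model, our upper and lower bounds are roughly quadratically apart. Also, Sample and Challenge is a finite procedure, but we do not know how to run it in polynomial time. For this reason we give a second mechanism, which runs in polynomial time and is $O(\log^3 n)$-additive on all graphs (Theorem 2).

*Related work.* The first quantitative results concerned the approximation ratio. Alon et al. [1] gave a randomized mechanism with ratio $4$ and a lower bound of $2$, which Fischer and Klimm [12] matched with their Permutation mechanism. Better ratios are possible for single nominations [7]. Bousquet et al. [2] showed that the ratio can approach $1$ as the maximum in-degree grows.

Besides their upper bounds, Caragiannis et al. [3] proved an $\Omega(\sqrt n)$ lower bound for a class that they call randomized strong sample mechanisms. Theorem 1 shows that this barrier does not extend beyond that class. Cembrano et al. [5] obtained the bound $O(n^{(1+\kappa)/2})$ with a deterministic mechanism. They also proved that deterministic mechanisms cannot beat the trivial bound $n-1$ when out-degrees are arbitrary. Much smaller additive errors were known in other settings: $O(\log^2 n)$ on average when edges are drawn independently according to known popularities [4], and $1$ when up to $d+1$ winners are allowed [6]. Weighted nominations were studied, for the approximation ratio, in [8].

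We borrow several ideas. Default winners appear in [13, 4]. The Permutation mechanism [12] compares successive challengers with a current winner whose vote is ignored, and the mechanism of [5] discards the votes of high in-degree vertices. Maximizing noisy scores is standard in differential privacy [14, 11], where it yields approximate incentive guarantees. That literature also tests for stability before answering [10], and uses margins to avoid a dependence on the number of candidates [9]. Like the lower bound of [5], ours add up the constraints that probabilities sum to at most one over a family of related graphs, but the families are different.

## 2 Preliminaries

Let $N=\{1,\dots,n\}$, with $n\ge2$, be the set of vertices. The *vote* of $u$ is the set $x_u\subseteq N\setminus\{u\}$ of vertices that it nominates. A *profile* is a tuple $\mathbf x=(x_u)_{u\in N}$, and $\mathbf x_{-u}$ lists all votes except that of $u$. For $1\le d\le n-1$, let $\mathcal G^{\le d}$ be the set of profiles in which every vote has size at most $d$. The multiple nomination model is $\mathcal G^{\le n-1}$, and the single nomination model is contained in $\mathcal G^{\le1}$.

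We write $\delta_S(u,\mathbf x)$ for the number of vertices of $S$ that nominate $u$. We set $\delta(u,\mathbf x)=\delta_N(u,\mathbf x)$ and $\Delta(\mathbf x)=\max_u\delta(u,\mathbf x)$. The indicator of a statement $A$ is $\mathbf 1[A]$.

A *mechanism* $f$ assigns to each profile winning probabilities $f_u(\mathbf x)\ge0$ with $\sum_u f_u(\mathbf x)\le1$. It is *impartial* if, for every $u$, the value $f_u(\mathbf x)$ depends only on $\mathbf x_{-u}$. A deterministic mechanism is impartial exactly when a winner who changes its vote remains the winner. If a deterministic mechanism always returns a winner, we regard it as a map from profiles to $N$.

The *loss* is $\Delta(\mathbf x)-\delta(w,\mathbf x)$ if $w$ wins, and $\Delta(\mathbf x)$ if nobody wins. A mechanism is *$\alpha$-additive* if its expected loss is at most $\alpha$ on every profile of its domain.

## 3 Upper Bounds

Section 3.1 presents the main mechanism, which covers both models. Section 3.2 presents the polynomial-time mechanism.

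### 3.1 The Sample and Challenge Mechanism

Fix $d$. All profiles in this subsection belong to $\mathcal G^{\le d}$. We first describe the replacement rule.

Let $g:\mathcal G^{\le d}\to N$ be a deterministic impartial mechanism, and let $v\in N$. A *$v$-step* from a profile $\mathbf y$ changes either the vote of $v$ or the vote of the winner $g(\mathbf y)$. A step of the second kind preserves the winner, so every $v$-step can be undone by a $v$-step. Hence the sets $C_v(\mathbf y)$ of profiles reachable from $\mathbf y$ by sequences of $v$-steps are the classes of an equivalence relation.

**Definition 1 (Challenge).** Let $(R_v)_{v\in N}$ be pairwise disjoint sets of profiles. *Challenging $g$ with $(R_v)$* produces the mechanism
$$
g'(\mathbf y)=\begin{cases}v&\text{if }C_v(\mathbf y)\subseteq R_v,\\ g(\mathbf y)&\text{if there is no such }v.\end{cases}
$$
In the first case, we say that $v$ *succeeds* at $\mathbf y$.

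If $v$ succeeds at $\mathbf y$, then $\mathbf y\in R_v$. So at most one vertex succeeds, and $g'$ is well defined.

**Lemma 1.** *The mechanism $g'$ is impartial.*

*Proof.* Let $g'(\mathbf y)=u$, and let $\mathbf y'$ differ from $\mathbf y$ only in the vote of $u$. If $u$ succeeds at $\mathbf y$, then it succeeds at $\mathbf y'$, because $C_u(\mathbf y')=C_u(\mathbf y)$. Otherwise, nobody succeeds at $\mathbf y$ and $u=g(\mathbf y)$. The change from $\mathbf y$ to $\mathbf y'$ is then a $v$-step for every $v$. So nobody succeeds at $\mathbf y'$ either, and $g'(\mathbf y')=g(\mathbf y')=u$. ∎

The mechanism has $n$ rounds. For $j=1,\dots,n$, let
$$
K_j=\min\{n,\,4^{j+1}d\},\qquad H_j=36j\ln(4K_j).
$$
Given a profile $\mathbf y$, rank the vertices by decreasing in-degree, breaking ties by index. Let $P_j(\mathbf y)$ be the set of the first $K_j$ vertices. On input $\mathbf x$, Sample and Challenge works as follows, with all random choices independent.

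1. For every round $j$ and vertex $u$, draw an exponential random variable $E_j(u)$ with mean $36j$. The *bonus* of $u$ is $b_j(u)=\min\{E_j(u),H_j\}$.
2. For every round $j$, draw a *sample* $s_j$ uniformly from $P_j(\mathbf x)$.
3. For every profile $\mathbf y$, define the *score* of $u$ in round $j$ as
$$
\sigma_j(u,\mathbf y)=\delta(u,\mathbf y)+b_j(u)+(H_j+9j)\,\mathbf 1[u=s_j].
$$
Say that $v$ *leads round $j$ at $\mathbf y$ by $\gamma$* if $\sigma_j(v,\mathbf y)\ge\sigma_j(u,\mathbf y)+\gamma$ for all $u\ne v$. Let
$$
R^j_v=\{\mathbf y:\ v\text{ leads round }j\text{ at }\mathbf y\text{ by }5j,\text{ and }s_i\in P_i(\mathbf y)\text{ for }i=j,\dots,n\}.
$$
4. Let $g_{n+1}$ be the mechanism that always returns vertex $1$. For $j=n,n-1,\dots,1$, obtain $g_j$ by challenging $g_{j+1}$ with the disjoint sets $(R_v^j)_{v\in N}$. Return $g_1(\mathbf x)$.

**Theorem 1.** *Sample and Challenge is impartial on $\mathcal G^{\le d}$ and always returns a winner. For every profile and every integer $t\ge1$,*
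$$
\Pr\big[\text{loss}>144\,t\,(\ln d+6t)\big]\le 4\cdot2^{-t}. \tag{1}
$$
*Consequently, the mechanism is $O(1+\log d)$-additive. In particular, it is $O(1)$-additive in the single nomination model and $O(\log n)$-additive in the multiple nomination model.*

*Proof.* We use three lemmas. The first establishes impartiality. This does not follow from Lemma 1 alone, because the distribution of the samples depends on the input.

**Lemma 2.** *For any fixed bonuses, the probability that $u$ wins on input $\mathbf x$ does not depend on $x_u$.*

*Proof.* Steps 3 and 4 make sense for arbitrary vertices $s_1,\dots,s_n\in N$. Once these are fixed, the maps $g_j$ are defined without reference to the input, and they are impartial by Lemma 1. Moreover, $g_j$ depends on the samples only through $s_j,\dots,s_n$. Hence
$$
F_j(s_j,\dots,s_n;\mathbf x)=\mathbf 1[g_j(\mathbf x)=u]-\mathbf 1[g_{j+1}(\mathbf x)=u]
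$$
is well defined and, for fixed $s_j,\dots,s_n$, does not depend on $x_u$. By telescoping,
$$
\Pr[g_1(\mathbf x)=u]=\mathbf 1[u=1]+\sum_{j=1}^n\frac1{K_j\cdots K_n}\ \sum_{s_j\in P_j(\mathbf x),\dots,s_n\in P_n(\mathbf x)}F_j(s_j,\dots,s_n;\mathbf x).
$$
Suppose that $s_i\notin P_i(\mathbf x)$ for some $i\ge j$. Then $\mathbf x$ lies in none of the sets $R_v^j$, so $g_j(\mathbf x)=g_{j+1}(\mathbf x)$ and $F_j=0$. We may therefore extend the inner sum to all $(s_j,\dots,s_n)\in N^{n-j+1}$. After this, neither the range of summation nor any term depends on $x_u$. ∎

We now fix the input $\mathbf x$ and bound the loss. For $j\le n$, let $c_j$ maximize $\sigma_j(\cdot,\mathbf x)$, with ties broken by index, and let $c_{n+1}=1$. For $k\ge1$, define
$$
U_k=\{c_i: i\le\min\{k,n+1\}\},\qquad X_k=\{\mathbf y: y_u=x_u\text{ for all }u\notin U_k\}.
$$
The sets $X_k$ contain $\mathbf x$ and increase with $k$. We call a round $j\le n$

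- *good* if $c_j$ leads round $j$ at $\mathbf x$ by $9j$, and
- *safe* if $s_j\in P_j(\mathbf y)$ for all $\mathbf y\in X_{2j}$.

The index $n+1$ counts as good.

**Lemma 3.** *Each round $j\le n$ is good with probability at least $1/2$, and these events are independent. Round $j$ is safe with probability at least $1-2^{-j}$.*

*Proof.* Whether round $j$ is good depends only on $s_j$ and $b_j$, which gives independence. Condition on $s_j$. Every $u\notin P_j(\mathbf x)$ has $\delta(u,\mathbf x)\le\delta(s_j,\mathbf x)$, and hence $\sigma_j(u,\mathbf x)\le\sigma_j(s_j,\mathbf x)-9j$. So the round is good if some vertex of $P_j(\mathbf x)$ is at least $9j$ ahead of all other vertices of $P_j(\mathbf x)$.

Suppose first that scores are computed with $E_j$ in place of $b_j$. For every real $z$,
$$
\Pr[E_j(u)\ge z+9j]\ge e^{-1/4}\Pr[E_j(u)\ge z].
$$
Conditioning on the other scores, we see that the probability that $u$ is $9j$ ahead within $P_j(\mathbf x)$ is at least $e^{-1/4}$ times the probability that it has the highest score there. Summing over $u\in P_j(\mathbf x)$, some vertex is $9j$ ahead with probability at least $e^{-1/4}$. The probability that $E_j$ and $b_j$ differ somewhere on $P_j(\mathbf x)$ is at most $K_je^{-H_j/(36j)}=1/4$. Thus the round is good with probability at least $e^{-1/4}-1/4>1/2$.

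If $K_j=n$, the round is always safe, so assume that $K_j=4^{j+1}d$. Let $a_j$ maximize $\delta(u,\mathbf x)+b_j(u)$ over $u\in N$, with ties broken by index. Then $c_j\in\{a_j,s_j\}$. The set
$$
V=\{a_j\}\cup\{c_i: i\le\min\{2j,n+1\},\ i\neq j\}
$$
has at most $2j$ elements, is independent of $s_j$, and satisfies $U_{2j}\subseteq V\cup\{s_j\}$.

Suppose that, in $\mathbf x$, no vertex of $V$ nominates $s_j$ and the rank of $s_j$ is at most $K_j-2jd$. Since there are no self-loops, no vertex of $U_{2j}$ nominates $s_j$ in $\mathbf x$. So $\delta(s_j,\mathbf y)\ge\delta(s_j,\mathbf x)$ for all $\mathbf y\in X_{2j}$. A vertex that overtakes $s_j$ in $\mathbf y$ must therefore have gained a nomination from $U_{2j}$. There are at most $2jd$ such vertices, so $s_j\in P_j(\mathbf y)$, and the round is safe.

Given $V$, our two suppositions exclude at most $4jd$ values of $s_j$. The round is thus unsafe with probability at most $4jd/K_j=j4^{-j}\le2^{-j}$. ∎

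For $t\le n$, let $A_t$ be the event that, for every $j\in\{t,\dots,n\}$, round $j$ is safe and there is a good index $k$ with $j<k\le\min\{2j,n+1\}$. Such an index always exists if $2j\ge n+1$. Otherwise, it is missing with probability at most $2^{-j}$. Lemma 3 and the union bound give
$$
\Pr[A_t\text{ fails}]\le\sum_{j\ge t}2\cdot2^{-j}=4\cdot2^{-t}. \tag{2}
$$

**Lemma 4.** *If $A_t$ holds and $j\in\{t,\dots,n+1\}$ is good, then $g_j(\mathbf y)=c_j$ for all $\mathbf y\in X_j$.*

*Proof.* We use downward induction on $j$. The case $j=n+1$ holds by definition. Let $j\le n$ be good, and choose a good index $k$ with $j<k\le2j$. By induction, $g_k$ equals $c_k$ on $X_k$.

Passing from $\mathbf x$ to any $\mathbf y\in X_k$ changes each in-degree by at most $k$. It therefore changes each difference of two scores by at most $2k\le4j$. This has two consequences.

First, suppose that $v$ succeeds at some $\mathbf y\in X_k$ in a round $i$ with $j<i<k$. Then $v$ leads round $i$ at $\mathbf y$ by $5i>4j$. So $v$ has the unique highest score of round $i$ at $\mathbf x$, that is, $v=c_i$. It follows that
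$$
g_{j+1}(\mathbf y)\in\{c_{j+1},\dots,c_k\}\subseteq U_k\qquad\text{for all }\mathbf y\in X_k.
$$
Since also $c_j\in U_k$, no $c_j$-step with respect to $g_{j+1}$ leaves $X_k$.

Second, $c_j$ leads round $j$ by $9j-4j=5j$ at every $\mathbf y\in X_k$. For every $i\in\{j,\dots,n\}$, round $i$ is safe and $X_k\subseteq X_{2i}$, so $s_i\in P_i(\mathbf y)$. Hence $X_k\subseteq R^j_{c_j}$.

Together, these give $C_{c_j}(\mathbf y)\subseteq X_k\subseteq R^j_{c_j}$ for every $\mathbf y\in X_k$. So $c_j$ succeeds in round $j$ throughout $X_k$, which contains $X_j$. ∎

Let $\lambda_t=144t(\ln d+6t)$. If $2t>n$, then $\lambda_t>n$ and (1) is trivial. Suppose that $2t\le n$ and that $A_t$ holds. There is a good $k$ with $t<k\le2t$, and Lemma 4 gives $g_k(\mathbf x)=c_k$. In a round $i<k$, only $c_i$ can succeed at $\mathbf x$. So the winner is $c_i$ for some $i\le2t$. Since $\sigma_i(c_i,\mathbf x)\ge\Delta(\mathbf x)$, the loss is at most
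$$
2H_i+9i\le144t\big(\ln d+(2t+2)\ln4\big)+18t\le\lambda_t.
$$
Together with (2), this proves (1). Finally, the expected loss is at most
$$
\lambda_1+\sum_{t\ge1}4\cdot2^{-t}\lambda_{t+1}=O(1+\log d).
$$
This completes the proof of Theorem 1. ∎

In the single nomination model, a constant loss is unavoidable for $n\ge4$, by a standard argument (compare [1, 12]). Let $a$ and $b$ nominate each other, and arrange the other vertices in two nonempty paths leading into $a$ and $b$. One of the two, say $a$, wins with probability at most $1/2$. Let $a$ nominate a vertex of in-degree $0$ instead of $b$. Its winning probability is unchanged, but it is now the only vertex of maximum in-degree. The expected loss is therefore at least $1/2$.

### 3.2 The Separate and Eliminate Mechanism

Our second mechanism works in the multiple nomination model. Let $K=\lceil\log_2n\rceil$, and note that $K<n$. Draw independent exponential bonuses $b(u)$ with mean $4K^2$. For $S\subseteq N$, define
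$$
\sigma_S(u)=\delta_{N\setminus S}(u,\mathbf x)+b(u).
$$
A set $S$ with $1\le|S|\le K$ is *separated* if $\sigma_S(u)>\sigma_S(v)+K$ for all $u\in S$ and $v\notin S$. *Elimination from $S$* repeatedly removes from the current set $S'$ a vertex that minimizes $\sigma_{S'}$, with ties broken by index, until one vertex survives.

For $|S|\le K$ we have $0\le\sigma_\emptyset-\sigma_S\le K$. So every separated set is a prefix of the ranking of the vertices by decreasing $\sigma_\emptyset$. Separate and Eliminate returns the survivor of elimination from the smallest separated set. If no set is separated, it returns no winner. Only $K$ prefixes need to be tested, so polynomially many arithmetic operations suffice.

**Theorem 2.** *Separate and Eliminate is impartial and $O(\log^3n)$-additive in the multiple nomination model.*

*Proof.* Fix the bonuses. Let $S$ be separated, and let $S\subsetneq S'$ with $|S'|\le K$. For $u\in S$ and $v\in S'\setminus S$,
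$$
\sigma_{S'}(u)\ge\sigma_S(u)-K>\sigma_S(v)\ge\sigma_{S'}(v).
$$
Hence elimination from a larger separated set passes through $S$, and all separated sets have the same survivor. Now let the survivor $w$ of $S$ change its vote. Neither the separation of $S$ nor the elimination from $S$ uses that vote. So $w$ still wins, which proves impartiality.

Let $z_1\ge\dots\ge z_n$ be the values of $\sigma_\emptyset$. If $z_i-z_{i+1}>2K$ for some $i\le K$, then the first $i$ vertices form a separated set. Thus consecutive values inside the smallest separated set differ by at most $2K$. Any winner $w$ therefore has $\sigma_\emptyset(w)\ge z_1-2K^2\ge\Delta(\mathbf x)-2K^2$, and the loss is at most $2K^2+\max_ub(u)$.

If there is no winner, then $z_1-z_{K+1}\le2K^2$. Condition on the set of the first $K$ vertices and on the bonuses of all other vertices. The scores of the first $K$ vertices are then independent, each conditioned to exceed $z_{K+1}$. By memorylessness, each is at most $z_{K+1}+2K^2$ with probability at most $1-e^{-1/2}<1/2$. So there is no winner with probability at most $2^{-K}\le1/n$.

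The expected loss is at most $2K^2+\mathbb E[\max_ub(u)]+1\le2K^2+4K^2(1+\ln n)+1$. ∎

## 4 Lower Bounds

We now show that the loss must grow when vertices may cast many nominations. Section 4.1 treats ordinary nominations, and Section 4.2 gives a nearly tight bound for weighted ones. Both proofs use a random profile in which a vertex of nearly maximum in-degree can change its vote so that it resembles the members of a much larger group. That group shares a winning probability of at most one, so impartiality leaves little probability for the original vertices.

### 4.1 Multiple Nominations

**Theorem 3.** *For all sufficiently large $d$ and all $n>d$, every impartial $\alpha$-additive mechanism on $\mathcal G^{\le d}$ has $\alpha=\Omega(\sqrt{\log d/\log\log d})$. In particular, $\alpha=\Omega(\sqrt{\log n/\log\log n})$ in the multiple nomination model.*

*Proof.* Let $m$ be the largest integer with $(32m)^{2m^2}\le d$. Then $m=\Theta(\sqrt{\log d/\log\log d})$, and we may assume that $m\ge4$. Set $q=32m$. For $i=1,\dots,m$, let
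$$
\varepsilon_i=q^{-2i},\qquad a(i)=2i^2-i,\qquad \rho_i=q^{a(i)}/Z,\qquad\text{where }Z=\sum_{h=1}^mq^{a(h)}.
$$
Let $M=\lfloor Z/q^2\rfloor$ and $D=M+2m$. We use a set $C$ of $M$ *core* vertices and an ordered list of $M+3m$ *fillers*. Any remaining vertices are isolated. This is possible because $2M+3m\le q^{2m^2}\le d$.

For a multiset $B$ of $m$ elements of $\{1,\dots,m\}$, we define a distribution $\mu_B$ over profiles.

1. Every core vertex $u$ independently receives a *type* $t_u$, which equals $i$ with probability $\rho_i$. Independently, it receives a number $r_u$, which is a sum of independent Bernoulli variables with parameters $\varepsilon_h$, $h\in B$. Its *level* is $\ell_u=2t_u-r_u$.
2. Every core vertex $v$ nominates each other core vertex independently with probability $1-\varepsilon_{t_v}$.
3. Every core vertex $u$ is nominated by the first $D-\ell_u-\delta_C(u,\mathbf x)$ fillers. There are no other nominations.

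Since $2-m\le\ell_u\le2m$, the number in step 3 lies between $1$ and $M+3m$. All out-degrees are at most $M\le d$. A core vertex $u$ has in-degree exactly $D-\ell_u$, and all other vertices have in-degree $0$.

Let $\pi_B(i,\ell)$ be the probability that a given core vertex has type $i$ and level $\ell$. Our hard distribution is $\mu_{B_0}$, where $B_0=\{1,\dots,m\}$. For $k\ne i$, let $B_{i,k}$ be obtained from $B_0$ by replacing $k$ with a second copy of $i$.

**Lemma 5.** *Let $v\in C$, and suppose that $\pi_{B_0}(i,\ell)$ and $\pi_{B_{i,k}}(k,\ell)$ are positive. The distribution of $\mathbf x_{-v}$ under $\mu_{B_0}$, given $(t_v,\ell_v)=(i,\ell)$, equals its distribution under $\mu_{B_{i,k}}$, given $(t_v,\ell_v)=(k,\ell)$.*

*Proof.* The types and votes of the vertices in $C\setminus\{v\}$ have the same distribution in both experiments. Condition on them. In both experiments, $v$ is nominated by $D-\ell-\delta_{C\setminus\{v\}}(v,\mathbf x)$ fillers.

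For a core vertex $u\neq v$, let $w_u$ indicate that $v$ does not nominate $u$. The number of fillers that nominate $u$ is
$$
D-1-2t_u-\delta_{C\setminus\{v\}}(u,\mathbf x)+(r_u+w_u).
$$
The variables $r_u+w_u$ are independent across $u$. Each is a sum of independent Bernoulli variables with parameters $\varepsilon_h$. In the first experiment, $h$ ranges over $B_0$ with $i$ added. In the second, it ranges over $B_{i,k}$ with $k$ added. These two multisets are equal. ∎

**Lemma 6.** *Let $i\ge2$ and $\ell\le m$ satisfy $\pi_{B_0}(i,\ell)>0$. Set $k=i+1$ if $\ell>i$, and $k=i-1$ otherwise. Then $1\le k\le m$ and*
$$
\pi_{B_{i,k}}(k,\ell)\ge\frac q4\,\pi_{B_0}(i,\ell).
$$

*Proof.* The range of $k$ follows from $i\ge2$ and $\ell\le m$. Let $r=2i-\ell$, so that $0\le r\le m$, and let $r'=2k-\ell$. We will use that $\sum_{h\ge1}q^{-2h}\le1/4$.

A union bound over the sets of $r$ Bernoulli variables that equal $1$ gives
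$$
Z\pi_{B_0}(i,\ell)\le q^{a(i)}\sum_{1\le h_1<\dots<h_r}q^{-2(h_1+\dots+h_r)}=\frac{q^{a(i)-r(r+1)}}{\prod_{h=1}^r(1-q^{-2h})}\le2q^{a(i)-r(r+1)}.
$$
In both cases below, $0\le r'\le m$. Let $\Sigma$ be the sum of the $r'$ smallest elements of $B_{i,k}$, and consider the event that exactly the corresponding variables equal $1$. No element occurs more than twice in $B_{i,k}$, so $\prod_{h\in B_{i,k}}(1-\varepsilon_h)\ge1/2$. Hence
$$
Z\pi_{B_{i,k}}(k,\ell)\ge\tfrac12\,q^{a(k)-2\Sigma}.
$$
It remains to show that $\Gamma=a(k)-a(i)+r(r+1)-2\Sigma$ is at least $1$.

*Case 1: $\ell>i$.* Here $r\le i-1$ and $r'=r+2\le i+1\le m$. We have $a(k)-a(i)=4i+1$ and $2\Sigma=r'(r'+1)-2\cdot\mathbf 1[r=i-1]$. Thus
$$
\Gamma=4(i-r)-5+2\cdot\mathbf 1[r=i-1]\ge1.
$$

*Case 2: $\ell\le i$.* Here $r\ge i$ and $r'=r-2\ge0$. We have $a(k)-a(i)=-4i+3$ and $2\Sigma=r'(r'+1)+2\cdot\mathbf 1[r>i]$. Thus
$$
\Gamma=4(r-i)+1-2\cdot\mathbf 1[r>i]\ge1.
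$$
This proves the lemma. ∎

Let $f$ be impartial. Let $p_v(i,\ell)$ be the expectation of $f_v(\mathbf x)$ under $\mu_{B_0}$, given $(t_v,\ell_v)=(i,\ell)$. Fix types $i\ge2$ and $k\in\{i-1,i+1\}$, and let $\Lambda$ be the set of levels for which Lemma 6 assigns $k$ to $i$. Then
$$
\sum_{v\in C}\sum_{\ell\in\Lambda}\pi_{B_0}(i,\ell)\,p_v(i,\ell)\le\frac4q\sum_{v\in C}\sum_{\ell\in\Lambda}\pi_{B_{i,k}}(k,\ell)\,p_v(i,\ell)\le\frac4q.
$$
The first inequality is Lemma 6. For the second, Lemma 5 and impartiality show that the middle double sum is the probability, under $\mu_{B_{i,k}}$, that the winner has type $k$ and a level in $\Lambda$.

There are at most $2m$ pairs $(i,k)$. So, under $\mu_{B_0}$, a core vertex of type at least $2$ and level at most $m$ wins with probability at most $8m/q=1/4$.

A vertex of type $1$ exists with probability at most $M\rho_1\le1/q$. No vertex of type $2$ exists with probability at most $e^{-M\rho_2}\le e^{-q^4/2}$. These two bounds sum to less than $1/4$.

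Hence, with probability at least $1/2$, some vertex has type $2$ and no core vertex of level at most $m$ wins. A vertex of type $2$ has level at most $4$, so in this event $\Delta(\mathbf x)\ge D-4$ and the loss is at least $m-3$. Some profile therefore has expected loss at least $(m-3)/2$. ∎

### 4.2 Weighted Nominations

In the *weighted model with resolution $h$*, every vertex gives every other vertex a weight in $\{0,1/h,\dots,1\}$. The in-degree of a vertex is the total weight that it receives.

Sample and Challenge with $d=n-1$ is impartial and $O(\log n)$-additive in this model, uniformly in $h$. Indeed, $K_j=n$ for all $j$, so every round is safe. The rest of the proof of Theorem 1 uses only that in-degrees lie in $[0,n-1]$ and that changing one vote changes each in-degree by at most $1$. Our last result shows that this guarantee is nearly optimal.

**Theorem 4.** *For every sufficiently large $n$, there is a resolution $h=O(\log\log n)$ for which every impartial $\alpha$-additive mechanism in the weighted model has $\alpha=\Omega(\log n/\log\log n)$.*

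*Proof.* For an integer $L\ge2$, let $k=\lceil30\ln L\rceil$ and $M=2^{kL}$. Take the largest $L$ with $2M+2L\le n$, and set $h=2k$ and $D=M+L$. Then $L=\Theta(\log n/\log\log n)$ and $h=O(\log\log n)$.

The core vertices are the $M$ matrices $c\in\{-1,1\}^{L\times k}$. There are $M+2L$ fillers, and all remaining vertices are isolated. Let $c^{(t)}$ be the matrix that agrees with $c$ in row $t$ and is zero elsewhere. We write $\langle\cdot,\cdot\rangle$ for the entrywise inner product.

For each *state* $\theta\in\{-2,\dots,2\}^{L\times k}$, we define a random profile. Every core vertex $c$ independently draws a uniform row index $t_c$. It gives each other core vertex $u$ the weight
$$
\frac12-\frac{\langle c^{(t_c)},u\rangle}{2k}.
$$
The fillers then raise the in-degree of every core vertex $u$ to $D+\langle\theta,u\rangle/(2k)$. The amount required is a multiple of $1/h$ between $0$ and $M+2L$, and the fillers supply it greedily in a fixed order. All other weights are zero.

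Fix a core vertex $c$. For every core vertex $u$, the total weight that $u$ receives from vertices other than $c$ is
$$
D-\frac12+\frac{\langle\theta+c^{(t_c)},u\rangle}{2k}.
$$
This also holds for $u=c$, since $\langle c^{(t_c)},c\rangle=k$. So $\mathbf x_{-c}$ is determined by $\theta+c^{(t_c)}$ and the row indices of the other core vertices. For an impartial mechanism, the probability that $c$ wins in state $\theta$, given $t_c=t$, can therefore be written as $p_c(\theta+c^{(t)})$. Since winning probabilities sum to at most one,
$$
\sum_c\sum_{t=1}^Lp_c(\theta+c^{(t)})\le L\qquad\text{for every state }\theta. \tag{3}
$$

Now draw $\theta$ uniformly from $\{-1,1\}^{L\times k}$. The vertex $c=\theta$ has maximum in-degree. If a core vertex wins, the loss is its Hamming distance from $\theta$ divided by $k$. Call a core vertex *close* if this loss is less than $(L-1)/32$.

For a close $c$ and any $t$, there is a row $t'\ne t$ in which $c$ and $\theta$ differ in at most $k/32$ entries. The state $\theta'=\theta+c^{(t)}-c^{(t')}$ satisfies
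$$
p_c(\theta+c^{(t)})=p_c(\theta'+c^{(t')}).
$$
It belongs to the set $Q_{t,t'}$ of states with the following properties: rows $t$ and $t'$ have entries in $\{-2,0,2\}$, row $t'$ has at most $k/32$ nonzero entries, and all other rows have entries $\pm1$. The number of choices for row $t'$ is
$$
\sum_{i\le k/32}\binom ki2^i\le32^{k/32}\sum_{i=0}^k\binom ki16^{-i}=\Big(32^{1/32}\cdot\frac{17}{16}\Big)^k\le\Big(\frac65\Big)^k.
$$
Hence $|Q_{t,t'}|\le3^k(6/5)^k2^{k(L-2)}=(9/10)^kM$.

For fixed $c$, $t$ and $t'$, the map $\theta\mapsto\theta'$ is injective. By (3), the probability that a close vertex wins is therefore at most
$$
\frac1{ML}\sum_{t\ne t'}\ \sum_{\theta'\in Q_{t,t'}}\ \sum_cp_c(\theta'+c^{(t')})\le\frac1M\sum_{t\neq t'}|Q_{t,t'}|\le L^2\Big(\frac9{10}\Big)^k\le\frac1L\le\frac12.
$$
Every other outcome has loss at least $(L-1)/32$. So some profile has expected loss at least $(L-1)/64$. ∎
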